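# Minimax rates and efficient inference in large Gaussian graphical models with latent variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** When some variables of a Gaussian graphical model are hidden, the precision matrix of the $p$ observed variables is a sparse matrix $S$ minus a low-rank matrix $L$. This paper determines how accurately an edge of $S$ can be estimated from $n$ observations. Let $d$ be the number of latent variables multiplied by their coherence. Under a sparseness condition that allows both $n\ll p$ and $n\gg p$, the minimax rate is
$$n^{-1/2}+\frac{d}{\sqrt{np}\,\log^2(e+d/\sqrt p)}.$$
The parametric rate is therefore attainable exactly when $d=O(\sqrt p)$, a threshold that does not involve the sample size. For $d=o(\sqrt p)$ we obtain asymptotically normal estimators and confidence intervals. No irrepresentability condition is imposed, and the strength of the latent variables is not bounded from above or below. The optimal rate is attained in polynomial time by extrapolating a path of ridge-type statistics, which removes part of the bias caused by factors too weak to be detected. The lower bound rests on a conjugate prior for such factors. Applications to graph recovery are given.

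## 1. Introduction

Graphical models are often fitted to data in which some relevant variables, such as batch effects or market factors, have not been recorded. Let $(X,H)$ be a centered Gaussian vector, with $X\in\mathbb R^p$ observed and $H$ latent. The precision matrix of $X$ is
$$\Omega=\Sigma^{-1}=S-L.$$
Here $S=(s_{ij})$ is the precision matrix of $X$ given $H$, and $L\succeq0$ has rank at most the dimension of $H$. The graph of interest is the support of $S$.

Suppose that the rows of an $n\times p$ matrix $\mathbf X$ are independent copies of $X$. We consider two questions. How many latent variables can be present before an entry $s_{ij}$ ceases to be estimable at the rate $n^{-1/2}$? What is the best rate beyond that point?

For $L=0$, Ren, Sun, Zhang and Zhou (2015) proved that the minimax rate over graphs of degree $k$ is $n^{-1/2}+k\log p/n$, provided that $p\ge k^\nu$ for some $\nu>2$. The sparse plus low-rank formulation is due to Chandrasekaran, Parrilo and Willsky (2012). Their guarantee requires $n\gtrsim p$ and an irrepresentability condition. It also requires the nonzero entries of $S$ and the nonzero eigenvalues of $L$ to be at least of order $\sqrt{p/n}$. Wainwright (2012) and Candès and Soltanolkotabi (2012) asked to what extent these requirements can be relaxed.

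Two lines of work give partial answers. The first assumes that $L$ is small enough to be ignored; see Ren and Zhou (2012), Ren et al. (2015, Section 3.3) and Wang and Allen (2021). The second suppresses the latent variables by a spectral transformation; see Chernozhukov, Hansen and Liao (2017), Ćevid, Bühlmann and Meinshausen (2020), Shah et al. (2020) and Wang and Shah (2025). In this line, Guo, Ćevid and Bühlmann (2022) obtained efficient confidence intervals for a regression coefficient under a dense confounding condition, which bounds the strength of every factor from below.

Lower bounds are known for Frobenius loss in noisy matrix decomposition (Agarwal, Negahban and Wainwright, 2012). Peng and Shen (2026) give lower bounds for Frobenius loss, graph recovery and inertia recovery in latent variable models. To our knowledge, the cost of latent variables for a single edge has not been determined.

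Let $P_L$ be the projection onto the range of $L$, and call $\eta_i=\|P_Le_i\|^2$ the leverage of vertex $i$. For fixed $M>1$ define
$$
\mathcal G(k,\eta,h)=\left\{(S,L):\ \begin{array}{l} S\text{ has at most }k\text{ nonzero entries per row},\ \ M^{-1}I\preceq S\preceq MI,\\ 0\preceq L\prec S,\ \ \operatorname{rank}L\le h,\ \ \max_i\eta_i\le\eta\end{array}\right\}.
$$
Put $d=\eta p$. Since $\sum_i\eta_i=\operatorname{rank}L$, the rank never exceeds $d$, and the two are comparable for maximally incoherent $L$. We write $\mathcal G(k,\eta)$ when the rank is not restricted further. The nonzero eigenvalues of $L$ may be arbitrarily small, and the eigenvalues of $\Sigma$ may be arbitrarily large.

**Theorem 1.** *Fix $0<\gamma\le1$. Suppose that $k\ge2$, $p\to\infty$ and*
$$k(k+d)\le p^{-\gamma}\min(n,p).\tag{B}$$
*Let*
$$\psi=\frac1{\sqrt n}+\frac{d}{\sqrt{np}\,\log^2(e+d/\sqrt p)}.$$

(i) *There is a constant $c>0$ such that, for all $(i,j)$ and all large $p$,*
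$$\inf_{\hat s_{ij}}\ \sup_{\mathcal G(k,\eta)}\mathbb P\{|\hat s_{ij}-s_{ij}|\ge c\psi\}\ge1/4 .$$

(ii) *A polynomial-time estimator has error $O_P(\psi)$, uniformly over $\mathcal G(k,\eta)$ and $(i,j)$. If $d=o(\sqrt p)$, it is asymptotically normal with a consistently estimated variance.*

The rate can be read as follows. A factor that adds less than about $\sqrt{p/n}$ to an eigenvalue of $\Sigma$ is invisible in the sample spectrum (Baik, Ben Arous and Péché, 2005). It can nevertheless change an entry by $\eta\sqrt{p/n}=d/\sqrt{np}$. Stronger factors can be filtered out. The invisible factors cannot, but their aggregate effect on one entry can be partly estimated, and this gains exactly a squared logarithm.

The threshold $d\asymp\sqrt p$ holds under conditions weaker than (B), and it persists when there is only one latent variable; see Corollary 1.

Section 2 presents the estimators and the upper and lower bounds. Section 3 gives applications, and Section 4 discusses the conditions and what remains open. Proofs are in Section 5.

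*Notation.* Throughout,
$$r=\sqrt{p/n},\qquad \rho=\min(1,r),\qquad n_*=\min(n,p),\qquad x=\eta\sqrt p,$$
so that $\eta r=x/\sqrt n$ and $n\rho^2=n_*$. The Euclidean and spectral norms are written $\|\cdot\|$. The Frobenius and entrywise maximum norms are $\|\cdot\|_F$ and $\|\cdot\|_\infty$. We fix a sufficiently large constant $C_0$. Other constants, including those in $\lesssim$, depend only on $M$, $C_0$ and $\gamma$. "With high probability" means with probability at least $1-Cp^{-5}$.

## 2. Methodology and statistical inference

### 2.1. Methodology

We first define a basic estimator $\hat S$, in two ways according to the size of $n/p$. We then refine it for large $x$.

**The case $n\le C_0p$.** Let $A=\{i,j\}$, $J=A^c$, $G=\mathbf X_J\mathbf X_J^T$ and $\kappa=C_1\sqrt{np}$. Define
$$D=\kappa^{-1}\big(G-\lambda_{\min}(G)I-3\kappa I\big)_+,\qquad Q(w)=\Big(I+D+n^{-1}\sum_{l\in J}w_l\mathbf X_l\mathbf X_l^T\Big)^{-1},$$
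where $(\cdot)_+$ is the positive part of a symmetric matrix. Let $w\ge0$ maximize the concave function $\log\det Q(w)^{-1}-8M\sum_lw_l$, and put $Q=Q(w)$. The matrix $D$ suppresses the visible factors. The weights $w$ control columns that the remaining factors make large.

With $\lambda=C_2\sqrt{\log p/n}$, compute for $m\in A$
$$\hat\beta_m=\arg\min_\beta\ \frac1{2n}\|Q^{1/2}(\mathbf X_m-\mathbf X_J\beta)\|^2+\lambda\|\beta\|_1 .$$
Set $\hat\epsilon=\mathbf X_A-\mathbf X_J\hat\beta$, and let $\hat s_{ij}$ be the $(i,j)$ entry of
$$\big(\hat\epsilon^TQ\hat\epsilon/\operatorname{tr}Q\big)^{-1}.\tag{1}$$
Inverting a residual covariance matrix is the device of Ren et al. (2015). Weighting the observations follows the spectral deconfounding papers cited above. The program for $w$ is a form of D-optimal design (Kiefer and Wolfowitz, 1960).

**The case $n>C_0p$.** For a symmetric matrix $Z$, let $\mathcal T_k(Z)$ keep an entry only if it is among the $k$ largest in magnitude in both its row and its column. If $\|Z-S\|_\infty\le\varepsilon$, every entry of $Z$ exceeding $\varepsilon$ in magnitude is kept. Hence
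$$\|\mathcal T_k(Z)-S\|_\infty\le2\varepsilon,\quad\text{and }\mathcal T_k(Z)-S\text{ has at most }2k\text{ nonzero entries per row}.\tag{2}$$

Let $T=\lfloor\log_2(1/r)\rfloor$ and $r_t=2^{T-t}r$. Take disjoint subsamples $\mathbf X_{(t)}$ of sizes $m_t=\lfloor2^{t-T-2}n\rfloor$ for $0\le t\le T$, and put
$$\hat\Omega_t=(m_t-p+1)(\mathbf X_{(t)}^T\mathbf X_{(t)})^{-1}.$$
Let $\varphi_t(u)=u^{-1}1\{u>C_3r_t\}$, acting on matrices through their eigenvalues. Starting from $Z_0=\hat\Omega_0$ and $R_0=0$, iterate
$$R_t=\mathcal T_k(Z_{t-1})-\hat\Omega_t,\qquad \hat L_t=R_t\,\varphi_t(R_{t-1})\,R_t,\qquad Z_t=\hat\Omega_t+\hat L_t .$$
The estimator is
$$\hat S=(n-p+1)(\mathbf X^T\mathbf X)^{-1}+\hat L_T.\tag{3}$$
The decreasing thresholds resemble those of Netrapalli et al. (2014). The formula for $\hat L_t$ avoids any need for an eigenvalue gap.

**Extrapolation.** Split the sample into two halves, and now let $n$ denote the size of each. Compute $\tilde S=\mathcal T_k(\hat S)$ from the first half, and let $\mathbf Z=\mathbf X\tilde S^{1/2}$ on the second.

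By polarization it suffices to estimate $a^TSa$ for $a\in\{e_i,e_j,e_i+e_j\}$. Rescale $a$ so that $w=\tilde S^{1/2}a$ is a unit vector. Put $y=\mathbf Zw$ and $G=\mathbf Z(I-ww^T)\mathbf Z^T$.

Let $\tau_0=C_4r$, with $C_4$ chosen separately in the two cases. If $n\le C_0p$, take $C_4$ large, so that $\tau_0\ge2$. If $n>C_0p$, take a large absolute constant; then $\tau_0\le1/4$ because $C_0$ is large. For $\tau\in[\tau_0,2\tau_0]$, let $z$ solve
$$\operatorname{tr}(G-zI)^{-1}=\frac1{\tau-1}.\tag{4}$$
The root is taken below the spectrum of $G$ in the first case, and between zero and the smallest positive eigenvalue in the second. It exists and is unique by monotonicity. Define
$$\hat v(\tau)=(\tau-1)\,y^T(G-zI)^{-1}y .$$

We will show that a factor of strength $\lambda$ contributes a bias proportional to $\tau\lambda/(\tau+\lambda)$ to $\hat v(\tau)$. The next lemma combines several values of $\tau$ so that these biases nearly cancel for all $\lambda$ at once.

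**Lemma 1.** *Let $\tau_l=\tau_0(1+l/K)$ for $1\le l\le K$. There are explicit numbers $c_l$ with $\sum_lc_l=1$ and $\sum_l|c_l|\le2\cdot44^K$ such that*
$$0\le\sum_{l=1}^Kc_l\frac{\tau_l\lambda}{\tau_l+\lambda}\le\frac{2\tau_0}{K^2}\qquad\text{for all }\lambda\ge0 .$$

With $K=\lceil\gamma\log(x)/30\rceil$, we estimate $a^TSa$ by $2-\sum_lc_l\hat v(\tau_l)$. The resulting matrix estimator is denoted by $\check S$.

The statistic $\hat v(\tau)$ is a ridge residual form whose penalty $-z$ may be negative, as in Kobak, Lomond and Sanchez (2020). Its analysis is a special case of a deterministic equivalent for resolvents (see Knowles and Yin, 2017). We give a direct proof with the error bounds needed here.

### 2.2. Computational complexity

For one entry, (1) requires an eigendecomposition, one concave program and two lasso fits. The estimator (3) requires $O(\log n)$ inversions and eigendecompositions. Extrapolation adds at most three eigendecompositions and $O(\log p)$ scalar equations per entry. As usual, convex programs are regarded as solvable in polynomial time.

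### 2.3. Statistical inference

The basic estimator is studied under the following condition, in which $c_0$ is a sufficiently small constant:
$$(k+h)\log p\le c_0n,\qquad k\log p\le c_0\sqrt p,\qquad \eta(k+r)\le c_0 .\tag{A}$$

**Theorem 2.** *Under* (A), *the following hold uniformly over $\mathcal G(k,\eta,h)$ and $(i,j)$ as $p\to\infty$.*

(i) *We have $\hat s_{ij}-s_{ij}=O_P(n^{-1/2}+k\log p/n+\eta r)$. With probability at least $1-Cp^{-2}$,*
$$\|\hat S-S\|_\infty\le C\big(\sqrt{\log p/n}+k\log p/n+\eta r\big).\tag{5}$$

(ii) *Suppose that $k\log p=o(\sqrt{n_*})$ and $x\to0$. Let $n'=n$ if $n\le C_0p$, and $n'=n-p$ otherwise. Then*
$$\sqrt{\frac{n'}{\hat s_{ii}\hat s_{jj}+\hat s_{ij}^2}}\,(\hat s_{ij}-s_{ij})\ \xrightarrow{D}\ N(0,1).$$

(iii) *If $n\le C_0p$, the statements about a single pair $(i,j)$ need sparsity only in rows $i$ and $j$, and the leverage bound only for $\eta_i$ and $\eta_j$. Of* (A), *they need only $(k+h)\log p\le c_0n$ and $\eta r\le c_0$.*

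**Remark 1.** The efficient variance in the model without latent variables is $(s_{ii}s_{jj}+s_{ij}^2)/n$. Since $C_0$ may be any large constant, this variance is attained both when $n/p$ stays bounded and when $n/p\to\infty$.

**Theorem 3.** *Suppose that* (B) *holds and $x\ge e$. Uniformly over $\mathcal G(k,\eta)$ and $(i,j)$,*
$$\check s_{ij}-s_{ij}=O_P(\eta r/\log^2x).$$
*If $x\ge\log p$, then $\|\check S-S\|_\infty\le C\eta r/\log^2x$ with probability at least $1-Cp^{-2}$.*

### 2.4. Lower bound

**Theorem 4.** *Let $k\ge2$, $x\ge1$ and $\eta r\le1$. Let $K\le h$ be a positive integer with $K\log p\le c_0\sqrt{n_*}$. For large $p$ and all $(i,j)$,*
$$\inf_{\hat s_{ij}}\ \sup_{\mathcal G(k,\eta,h)}\mathbb P\Big\{|\hat s_{ij}-s_{ij}|\ge\frac{c\,x^{K/(K+1)}}{K^2\sqrt n}\Big\}\ge\frac14 .$$
*Moreover, no test distinguishes the empty graph from a single edge of this order of magnitude with both error probabilities below $1/4$.*

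The proof matches moments of two priors, in the tradition of Lepski, Nemirovski and Spokoiny (1999) and Cai and Low (2011). Kong and Valiant (2018) use related polynomial approximations for regression with unknown covariance. Our priors make the posterior of the factor loadings Gaussian up to a truncation. The comparison then reduces to two rational functions of a Gram matrix.

*Proof of Theorem 1.* For large $p$, (B) implies (A) with $h=d$, and it also implies $k\log p=o(\sqrt{n_*})$. Part (ii) follows from Theorem 2 if $x\le e$ and from Theorem 3 otherwise. For part (i) with $x\ge e$, take $K=\lceil\log x\rceil$ in Theorem 4. For $x\le e$, use the usual two-point bound of order $n^{-1/2}$ with $L=0$. ∎

Taking $K=1$ gives the lower bound $\sqrt{x/n}$. We combine it with Theorem 2 and with the bound $k\log p/n$ of Ren et al. (2015, Theorem 5). That bound holds already for $L=0$ when $3\le k\lesssim n/\log p$ and $p\ge k^\nu$.

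**Corollary 1.** *Suppose that* (A) *holds, $h\ge1$, $k\ge3$, $p\ge k^\nu$ for some $\nu>2$, $p\to\infty$ and $\log p=o(\sqrt n)$. An estimator of $s_{ij}$ with error $O_P(n^{-1/2})$ uniformly over $\mathcal G(k,\eta,h)$ exists if and only if*
$$k=O(\sqrt n/\log p)\qquad\text{and}\qquad d=O(\sqrt p).$$

## 3. Applications

### 3.1. Support recovery

Let $t$ be the right-hand side of (5), and select the pairs with $|\hat s_{ij}|>t$. With probability tending to one, no selected edge is false, and every edge with $|s_{ij}|>2t$ is selected with the correct sign.

Suppose that $k\eta\le c_0$, that $k\log p\le c_0\sqrt p$, and that all edges have magnitude at least $s_{\min}$. The whole graph is then recovered when
$$n\ \ge\ C\Big(\frac{\log p+d^2/p}{s_{\min}^2}+\frac{k\log p}{s_{\min}}+h\log p\Big).$$
Thus the requirement $n\gtrsim p$ of Chandrasekaran, Parrilo and Willsky (2012) is not intrinsic. Apart from the term $h\log p$, the dimension enters polynomially only through $d^2/p$.

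Under (B) and $x\ge\log p$, thresholding $\check S$ recovers all edges of magnitude at least $C\psi$. By Theorem 4, edges of magnitude $c\psi$ cannot be recovered. In this range the recovery boundary is therefore determined up to a constant.

### 3.2. Inference without an incoherence assumption

Suppose that $n\le C_0p$, $k\log p=o(\sqrt n)$, $h\log p\le c_0n$ and $h=o(\sqrt p)$. Make no assumption on the leverages. Since they sum to at most $h$, all but $p(h/\sqrt p)^{1/2}=o(p)$ vertices satisfy
$$\eta_i\le(h/\sqrt p)^{1/2}p^{-1/2}=o(p^{-1/2}).$$
By Theorem 2(iii), efficient inference is valid for every pair of such vertices. The exceptional set depends on $L$ and is not identified by the procedure.

### 3.3. The number of latent variables

For $n>C_0p$, the proof of Theorem 2 gives $\|R_T-L\|\le C_3r/4$ with high probability. Counting the eigenvalues of $R_T$ above this level recovers $\operatorname{rank}L$ when the nonzero eigenvalues of $L$ exceed $C_3r/2$. Only (A) is needed.

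## 4. Discussion

### 4.1. The side conditions

The restrictions on $k\eta$ and $h$ in (A) cannot be dropped. Part (i) below is the familiar identifiability barrier; see Hsu, Kakade and Zhang (2011).

**Proposition 1.** *Let $\alpha=1-1/M$, $2\le k\le p$ and $h\ge1$.*

(i) *If $1/k\le\eta\le1/2$, two members of $\mathcal G(k,\eta,h)$ have the same $\Sigma$, while their values of $s_{12}$ differ by at least $\alpha\eta/2$.*

(ii) *If $h\ge n$ and $C(n+\log p)/p\le\eta\le1$, every estimator of $s_{12}$ errs by at least $\alpha/2$ with probability at least $1/4$ somewhere in $\mathcal G(k,\eta,h)$.*

*Proof.* For (i), let $u$ be a unit vector that is constant on the first $\lceil1/\eta\rceil$ coordinates and zero elsewhere. Compare $(I,0)$ with $(I+\alpha uu^T,\alpha uu^T)$.

For (ii), compare $S=I$ with $S=I+\alpha(e_1e_2^T+e_2e_1^T)$. In both cases let $\Sigma=S^{-1}+t^2BB^T$, where $B$ is a $p\times n$ standard Gaussian matrix. The range of $L$ is that of $SB$. By (F1) below, its leverages are at most $C(n+\log p)/p$ with probability $0.99$, for all $t$ simultaneously.

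We can write $\mathbf X/t=FB^T+E/t$, where $F$ is an $n\times n$ standard Gaussian matrix and $E$ has $N(0,S^{-1})$ rows. Since $FB^T$ has a density, the two laws of $\mathbf X/t$ converge in total variation to the same limit as $t\to\infty$. Le Cam's lemma completes the proof. ∎

### 4.2. What is not settled

The least favorable models in Theorem 4 satisfy $\|\Sigma\|\lesssim1+r$, so they have bounded spectrum when $p\lesssim n$. If $p\gg n$ and $\|\Sigma\|$ is assumed to be bounded, the term $\eta r$ in Theorem 2 improves to $\eta$. We do not determine the exact rate in that subclass.

For a fixed number of highly coherent factors, a gap remains between the upper bound and $x^{h/(h+1)}/\sqrt n$. There is also a logarithmic gap between the conditions on $h$ in (A) and in Proposition 1.

Finally, the estimators use prior bounds. The estimator (1) uses only $M$, the estimator (3) also uses $k$, and extrapolation also uses $\eta$.

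## 5. Proofs

We use three standard facts.

**(F1)** The singular values of an $n\times m$ standard Gaussian matrix, $n\ge m$, lie within $\sqrt m+t$ of $\sqrt n$ with probability at least $1-2e^{-t^2/2}$ (Davidson and Szarek, 2001).

**(F2)** Let $Y$ be a standard Gaussian matrix with $m$ columns, and let $A$ be symmetric. With probability at least $1-2e^{-u}$,
$$\|Y^TAY-\operatorname{tr}(A)I\|\lesssim\|A\|_F\sqrt{m+u}+\|A\|(m+u).$$
This is the Hanson–Wright inequality combined with a net (Vershynin, 2018).

**(F3)** Let $E$ have $n$ independent Gaussian rows in at most $p$ dimensions, with covariance eigenvalues in $[1/M,M]$. With probability at least $1-Ce^{-cn}$,
$$\|Ev\|\ge c\sqrt n\,\|v\|-C\sqrt{\log p}\,\|v\|_1\quad\text{for all }v$$
(Raskutti, Wainwright and Yu, 2010, Theorem 1).

The matrix $\Sigma-S^{-1}=S^{-1}L\Sigma$ is positive semidefinite. We may therefore write
$$\Sigma=S^{-1}+BB^T,$$
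where $B$ has $\operatorname{rank}L$ columns and $\Gamma=SB$ has the same range as $L$. Accordingly, $X$ is the sum of $Bf$, with $f$ standard Gaussian, and an independent $N(0,S^{-1})$ vector.

### 5.1. Proof of Theorem 2 for $n\le C_0p$

We use only the assumptions in part (iii), and may take $h\ge1$.

*Step 1: A regression model.* Given $f$ and $X_J$, the vector $X_A$ is Gaussian with covariance $\Theta=S_{AA}^{-1}$ and mean $-\Theta S_{AJ}X_J+\Theta\Gamma_Af$. We have $\|\Gamma_Av\|\le\sqrt{2\eta}\,\|\Gamma v\|$ for all $v$, and
$$\Gamma_J=S_{JA}\Theta\Gamma_A+(S_{JJ}-S_{JA}\Theta S_{AJ})B_J .$$
Hence $\|\Gamma v\|\le(1+M^2)\|\Gamma_Av\|+M\|B_Jv\|$. As $\eta$ is small, it follows that $\|\Gamma_Av\|\lesssim\sqrt\eta\,\|B_Jv\|$. Thus $\Gamma_A^T\Theta=B_J^Tb$ for a matrix $b$ with $\|b\|^2\lesssim\eta$.

The data consequently satisfy
$$\mathbf X_J=E+FB_J^T,\qquad \mathbf X_A=\mathbf X_J\beta+FB_J^Tb+\epsilon .$$
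Here $E$, $F$ and $\epsilon$ are independent. Their rows have covariances $N=(S^{-1})_{JJ}$, $I$ and $\Theta$. Each column of $\beta$ has at most $2k$ nonzero entries.

*Step 2: Properties of $Q$.* Let $\Pi$ project onto the orthogonal complement of the columns of $F$. We claim that, with high probability,
$$\max_l\mathbf X_l^TQ\mathbf X_l\le8Mn,\qquad\operatorname{tr}(I-Q)\le4h,\qquad Q\succeq\Pi/5,\qquad\|Q^{1/2}FB_J^T\|^2\le14\kappa .\tag{6}$$

Let $V$ be an orthonormal basis of the range of $B_J$, and put $g=\operatorname{tr}N$. By (F1), (F2) and $h\log p\le c_0n$, with high probability
$$\|EE^T-gI\|\le\kappa,\qquad\|EV\|^2\le\kappa,\qquad\max_{|U|\le4h}\|E_U\|^2\le4Mn,$$
where $U$ ranges over sets of columns. Since $\mathbf X_J(I-VV^T)=E(I-VV^T)$ and $\Pi\mathbf X_J=\Pi E$,
$$G\succeq\mathbf X_JVV^T\mathbf X_J^T+(g-2\kappa)I,\qquad\Pi G\Pi\preceq(g+\kappa)\Pi .$$
Thus $\lambda_{\min}(G)\in[g-2\kappa,g+\kappa]$, and at most $h$ eigenvalues of $G$ exceed $g+\kappa$. It follows that
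$$\operatorname{rank}D\le h,\qquad\Pi D\Pi\preceq3\Pi,\qquad\mathbf X_JVV^T\mathbf X_J^T\preceq\kappa(D+6I).$$
Since $FB_J^T=(\mathbf X_JV-EV)V^T$, we obtain $FB_J^TB_JF^T\preceq14\kappa(I+D)$. This gives the last bound in (6).

The optimality conditions for $w$ state that $\mathbf X_l^TQ\mathbf X_l\le8Mn$, with equality if $w_l>0$. This is the first bound. It also gives $w_l\le1/(8M)$, because $w_l\mathbf X_l^TQ\mathbf X_l\le n$.

We have $I-Q\preceq I$ and $I-Q\preceq Q^{-1}-I$. Use the second inequality on $\operatorname{range}\Pi\cap\ker D$, which has codimension at most $2h$, and the first on its complement. Then
$$8M\sum_lw_l=\frac1n\sum_lw_l\mathbf X_l^TQ\mathbf X_l\le\operatorname{tr}(I-Q)\le2h+4M\sum_lw_l .$$
Hence $8M\sum_lw_l\le4h$ and $\operatorname{tr}(I-Q)\le4h$.

The vector $8Mw$ is therefore a convex combination of indicators of sets of size at most $4h$. So $n^{-1}\sum_lw_lE_lE_l^T\preceq I/2$, and $\Pi Q^{-1}\Pi\preceq5\Pi$. In the formula $v^TQv=\max_u(2u^Tv-u^TQ^{-1}u)$, restricting $u$ to the range of $\Pi$ gives $Q\succeq\Pi/5$. This proves (6).

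*Step 3: The lasso.* Fix $m\in A$ and write $u_m=FB_J^Tb_m$. By (6), $\|Q^{1/2}u_m\|^2/n\le a$ for a constant multiple $a$ of $\eta r$. The matrix $Q$ is independent of $\epsilon$, and $Q\preceq I$. Hence, with high probability, $\max_l|\epsilon_m^TQ\mathbf X_l|\le n\lambda/2$.

Put $\delta=\beta_m-\hat\beta_m$ and
$$Z=\|Q^{1/2}(\mathbf X_J\delta+u_m)\|^2/n+\lambda\|\delta\|_1 .$$
Comparing the lasso objective at $\hat\beta_m$ and at $\beta_m$ gives $Z\le a+4\lambda\sqrt{2k}\,\|\delta\|$. Apply (F3) to $\Pi E$, conditionally on $F$, and use $Q\succeq\Pi/5$. This gives $\|\delta\|\lesssim\sqrt Z+\sqrt a+Z$. Since $\lambda\sqrt k$ is small,
$$Z\lesssim\eta r+k\log p/n .\tag{7}$$

*Step 4: Conclusion.* We have $\hat\epsilon_m=\epsilon_m+\mathbf X_J\delta+u_m$ and $\operatorname{tr}Q\ge n/2$. By (7), each entry of $(\hat\epsilon^TQ\hat\epsilon-\epsilon^TQ\epsilon)/\operatorname{tr}Q$ is $O(\eta r+k\log p/n)$, apart from terms $\epsilon_m^TQu_{m'}/\operatorname{tr}Q$. These terms are conditionally centered Gaussian with variance $O(\eta r/n)$.

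By (F2), $\epsilon^TQ\epsilon/\operatorname{tr}Q-\Theta$ is $O_P(n^{-1/2})$, and it is $O(\sqrt{\log p/n})$ with high probability. Inverting, and taking a union bound over pairs, proves (i).

The matrix $Q/\operatorname{tr}Q-I/n$ has trace zero and squared Frobenius norm $O(h/n^2)=o(1/n)$. Under the conditions of (ii), therefore,
$$\hat\epsilon^TQ\hat\epsilon/\operatorname{tr}Q=\epsilon^T\epsilon/n+o_P(n^{-1/2}).$$
The central limit theorem and the delta method give (ii). ∎

### 5.2. Proof of Theorem 2 for $n>C_0p$

Put $\vartheta=\sqrt{\log p/p}$ and $W_t=\hat\Omega_t-\Omega$. For fixed $v\ne0$, the ratio $v^T\Omega v/v^T\hat\Omega_tv$ is a $\chi^2_{m_t-p+1}$ variable divided by its mean. Also $\|\Omega\|\le M$, $m_t\ge\sqrt{C_0}\,p/8$ and $m_t\ge2^{T-t}p/(8r_t^2)$.

By polarization and a net, for any fixed subspace of dimension $q$,
$$|u^TW_tv|\lesssim r_t\sqrt{q/p+\vartheta^2}\quad\text{for all unit vectors }u,v\text{ in it},\tag{8}$$
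except with probability $2p^{-10\cdot2^{T-t}}$. We apply (8) to $O(p^2)$ subspaces per stage, each independent of $W_t$. The total failure probability is $O(p^{-5})$.

We prove by induction that, for a sufficiently large constant $C_*$,
$$\|Z_t-S\|_\infty\le C_*(\eta+\vartheta)r_t,\qquad\|R_t-L\|\le C_3r_t/4 .\tag{9}$$
For $t=0$ this follows from (8), since $r_0>1/2$, $\|L\|\le M$ and $\|L\|_\infty\le M\eta$.

At stage $t$, let $\Delta=\mathcal T_k(Z_{t-1})-S$ and $\varepsilon=4C_*(\eta+\vartheta)r_t$. By (2), $\|\Delta e_i\|\le\sqrt{2k}\,\varepsilon$. Also $\|\Delta\|\le2k\varepsilon\le r_t$, since $c_0$ is small. We have
$$R_t=L+\Delta-W_t ,$$
so the second bound in (9) follows from (8) for large $C_3$.

Write $\tau=C_3r_t$, $\varphi=\varphi_t(R_{t-1})$, $P=\varphi R_{t-1}$ and $\Xi=R_{t-1}-L$. Then $P$ is a projection, $\|\varphi\|\le1/\tau$ and $\|\Xi\|\le\tau/2$. By Weyl's inequality, $\operatorname{rank}P\le\operatorname{rank}L\le\eta p$. Moreover,
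$$L\varphi L-L=-(I-P)R_{t-1}+\Xi-\Xi P-P\Xi+\Xi\varphi\Xi .$$
This matrix has norm at most $3\tau$, and its range lies in that of $L$. Its entries are therefore at most $3\eta\tau$. Similarly, $\varphi L=P-\varphi\Xi$ gives $\|\varphi Le_i\|\le2\sqrt\eta$.

Let $g_i=(\Delta-W_t)e_i$. Then
$$(\hat L_t-L\varphi L)_{ij}=(\varphi Le_i)^Tg_j+g_i^T\varphi Le_j+g_i^T\varphi g_j .$$
Both $\varphi$ and $\Delta$ are independent of $W_t$. By (8),
$$|(\varphi Le_i)^Tg_j|\lesssim\sqrt\eta\,(\sqrt k\,\varepsilon+\vartheta r_t),\qquad\|Pg_i\|^2\lesssim k\varepsilon^2+(\eta+\vartheta^2)r_t^2 .$$
Consequently,
$$\|\hat L_t-L\|_\infty\le C\big\{(\eta+\vartheta^2)r_t+k\varepsilon^2/r_t\big\},\tag{10}$$
where $C$ does not depend on $C_*$. We choose $C_*$ large, and then $c_0$ so small that $C_*^2k(\eta+\vartheta)\le1$. Since $Z_t-S=W_t+\hat L_t-L$, (8) and (10) complete the induction.

At $t=T$, (10) gives
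$$\|\hat L_T-L\|_\infty\lesssim(\eta+k\vartheta^2)r=n^{-1/2}\big(x+k\log p/\sqrt p\big).$$
The first term in (3) estimates $\Omega$ with entrywise error $O_P(n^{-1/2})$. Its maximal error is $O(\sqrt{\log p/n})$ with high probability. This proves (i).

The inverse of the $A\times A$ block of $(\mathbf X^T\mathbf X)^{-1}$ is Wishart, with $n-p+|A|$ degrees of freedom and scale $\Omega_{AA}^{-1}$. Since $\Omega_{AA}=S_{AA}+O(\eta)$, the delta method gives (ii). ∎

### 5.3. Proofs of Lemma 1 and Theorem 3

*Proof of Lemma 1.* By scaling, take $\tau_0=1$. Define a polynomial $P$ of degree at most $(K-1)/2$ by
$$\operatorname{Im}\prod_l(\sqrt{\tau_l}+i\sqrt\lambda)=\sqrt\lambda\,P(\lambda).$$
Put $\sigma=\sum_l\tau_l^{-1/2}\ge K/\sqrt2$. The numbers $c_l$ are defined by the partial fraction expansion
$$f(\lambda)=\frac{P(\lambda)^2}{\sigma^2\prod_l(\tau_l+\lambda)}=\sum_l\frac{c_l\tau_l}{\tau_l+\lambda}.$$
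We have $\sum_lc_l=f(0)=1$ and
$$\lambda f(\lambda)=\sigma^{-2}\sin^2\Big(\sum_l\arctan\sqrt{\lambda/\tau_l}\Big)\in[0,2/K^2].$$
Finally, $P(-\tau_l)^2\le8^K$, and
$$\prod_{l'\ne l}|\tau_{l'}-\tau_l|=(l-1)!\,(K-l)!/K^{K-1}\ge(2e)^{-K}.$$
The residue formula now gives $\sum_l|c_l|\le2(16e)^K$. ∎

*Proof of Theorem 3.* Put $\theta=p^{-\gamma/3}$ and $\Delta=\tilde S-S$. Condition on the first half of the sample, on the event (5). Since $x\ge e$, (2) gives $\|\Delta\|_\infty\lesssim\eta r\sqrt{\log p}$. By (B),
$$\|\Delta a\|\lesssim\theta\rho\sqrt\eta,\qquad\|\Delta\|\lesssim\theta\rho,\qquad d+\log p\lesssim\theta^2n_* .\tag{11}$$
All bounds below hold with high probability.

*Step 1: The whitened model.* The rows of $\mathbf Z$ have covariance $N+\Psi$, where
$$N=\tilde S^{1/2}S^{-1}\tilde S^{1/2},\qquad\Psi=\tilde S^{1/2}BB^T\tilde S^{1/2}.$$
Using $(N-I)w=\tilde S^{1/2}S^{-1}\Delta a$ and $a^T\tilde Sa=1$, we obtain
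$$\|N-I\|\lesssim\theta\rho,\qquad\|(N-I)w\|\lesssim\theta\rho\sqrt\eta,\qquad w^TNw=2-a^TSa+O(\theta\eta r).\tag{12}$$

For $u=\tilde S^{1/2}Bv$ we have
$$|w^Tu|=|a^T\Gamma v+a^T\Delta Bv|\lesssim\sqrt\eta\,\|u\|.$$
The range of $\Psi$ is thus the graph of a linear functional over its projection $V$ onto $w^\perp$. Let $U$ be the orthogonal complement of $V$ in $w^\perp$. In a suitable orthonormal basis, one observation has the form
$$y=\zeta_w+b^T\tilde f,\qquad Z_V=\zeta_V+\tilde f,\qquad Z_U=\zeta_U .$$
Here $\zeta\sim N(0,N)$ and $\tilde f\sim N(0,\Lambda)$ are independent, $\Lambda=\operatorname{diag}(\lambda_l)$, $\dim V\le d$ and $\|b\|^2\lesssim\eta$.

Let $\Phi=(I+\Lambda)^{-1}$ and $\beta=\Lambda\Phi b$, viewed as a vector in $V$. The covariance of $y-\beta^TZ_V$ with $(Z_V,Z_U)$ is the projection of $(N-I)(w-\beta)$ onto $w^\perp$. Its norm is $O(\theta\rho\sqrt\eta)$, and the covariance matrix of $(Z_V,Z_U)$ is at least $I/2$. Hence the data satisfy
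$$y=\mathbf Z_V\beta+g+\xi,\qquad\|g\|\lesssim\theta\rho\sqrt{\eta n},\tag{13}$$
where $g$ is a function of $(\mathbf Z_V,\mathbf Z_U)$, and $\xi\sim N(0,\sigma^2I)$ is independent of them. By (12),
$$\sigma^2=w^TNw+b^T\Lambda\Phi b+O(\theta\eta r).\tag{14}$$

*Step 2: The resolvents.* Fix $\tau\in[\tau_0,2\tau_0]$ and put $m=1/(\tau-1)$. Then $|m|\asymp\rho/r\asymp1/\max(1,\tau)$.

Let $G_0=\mathbf Z_U\mathbf Z_U^T$, so that $G=G_0+\mathbf Z_V\mathbf Z_V^T$. Let $z_0$ solve (4) with $G_0$ in place of $G$. Write
$$Q=(G-zI)^{-1},\qquad Q_0=(G_0-zI)^{-1},\qquad\bar Q=(G_0-z_0I)^{-1}.$$
We claim that
$$\text{each has norm }O\Big(\frac{|m|}{n\rho}\Big)\text{ and Frobenius norm }O\Big(\frac{|m|}{\sqrt n}\Big),\qquad\operatorname{tr}(Q_0\bar Q)\gtrsim\frac{m^2}n .\tag{15}$$

Suppose first that $n\le C_0p$. By (F2), the spectrum of $G_0$ lies in an interval $[u,u+Cnr]$. All eigenvalues of $G$ are at least $u$, and all but $d$ of them lie in this interval. Equation (4) gives
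$$\frac n{2(u+Cnr-z)}\le m,$$
so $u-z\ge n/(4m)$ when $C_4$ is large. Equation (4) then also gives $u-z\le n/m$. The same bounds hold for $z_0$, and (15) follows.

Suppose next that $n>C_0p$. By (F1), the positive eigenvalues of $G$ and $G_0$ are at least $n(1-Cr)$. Equation (4) reads
$$\frac{n-p+1}z=\frac1{1-\tau}+\sum_{\lambda_l(G)>0}\frac1{\lambda_l(G)-z}.$$
Hence $z\le n(1-\tau)$, and each denominator in the sum is at least $n\tau/2$. The right-hand side is then at most $3$, so $z\ge n/6$. The same bounds hold for $z_0$, which gives the norm bounds in (15). The trace bound follows from the null space of $G_0$, since the other terms of the trace are positive.

The difference $Q_0-Q$ has rank at most $d$, and $\operatorname{tr}Q=\operatorname{tr}\bar Q=m$. Therefore
$$|z-z_0|\operatorname{tr}(Q_0\bar Q)=|\operatorname{tr}(Q_0-Q)|\lesssim\frac{d|m|}{n\rho}\lesssim\theta\rho|m| .$$
By (15), $|z-z_0|\lesssim\theta\rho n/|m|$.

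*Step 3: Concentration on $V$.* Let $Y=\mathbf Z_V\Phi^{1/2}$. Regress $Y$ on $\mathbf Z_U$ and use (12). This gives $Y=Y_0+Y_1$, where $Y_0$ is standard Gaussian and independent of $\mathbf Z_U$, and $\|Y_1\|\lesssim\theta\rho\sqrt n$.

The matrix $\bar Q$ depends only on $\mathbf Z_U$. Apply (F2) to $Y_0$ with $\bar Q$ and with $\bar Q^2$, and use (11) and (15). We obtain
$$\|Y^T\bar QY-mI\|\lesssim\theta\rho|m|,\qquad\|\bar QY\|\lesssim|m|/\sqrt n .$$
Since $Q_0-\bar Q=(z-z_0)Q_0\bar Q$ and $|z-z_0|\,\|Q_0\|\lesssim\theta$, the same bounds hold for $Q_0$. With $H=Y^TQ_0Y$,
$$\|H-mI\|\lesssim\theta\rho|m|,\qquad\|Q_0Y\|\lesssim|m|/\sqrt n .\tag{16}$$

*Step 4: The bias of $\hat v(\tau)$.* The Woodbury identity gives
$$Q\mathbf Z_V\beta=Q_0Y(\Phi+H)^{-1}\Phi^{1/2}\beta,\qquad\beta^T\mathbf Z_V^TQ\mathbf Z_V\beta=\|\beta\|^2-\beta^T\Phi^{1/2}(\Phi+H)^{-1}\Phi^{1/2}\beta .$$
The diagonal matrix $\Phi+mI$ has entries $m(\tau+\lambda_l)/(1+\lambda_l)$, which are at least $c\rho|m|$ in magnitude. The vector $v=(\Phi+mI)^{-1}\Phi^{1/2}\beta$ satisfies
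$$\|v\|^2=\sum_l\frac{\lambda_l^2b_l^2}{m^2(\tau+\lambda_l)^2(1+\lambda_l)}\le\frac{\|b\|^2}{m^2\max(1,\tau)}\lesssim\frac\eta{|m|}.$$
By (16), replacing $H$ by $mI$ changes the quadratic form by $O(\theta\rho|m|\,\|v\|^2)=O(\theta\rho\eta)$. Thus
$$m^{-1}\beta^T\mathbf Z_V^TQ\mathbf Z_V\beta=\beta^T(\Phi+mI)^{-1}\beta+O(\theta\eta r),\qquad\|Q\mathbf Z_V\beta\|\lesssim\sqrt{\eta|m|/n}.$$

Now expand $\hat v(\tau)=y^TQy/m$ using (13). By (13) and (15), the terms that involve $g$ but not $\xi$ are $O(\theta\eta r)$. The terms that involve $\xi$ have conditional mean $\sigma^2$, because $\operatorname{tr}Q=m$. Their conditional variance is $O(1/n)$, and by (F2) they are within $O(\sqrt{\log p/n})$ of their mean with high probability.

Finally,
$$\frac\lambda{1+\lambda}+\frac{\lambda^2(\tau-1)}{(1+\lambda)(\tau+\lambda)}=\frac{\tau\lambda}{\tau+\lambda}.$$
Combining this identity with (12) and (14) yields
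$$\hat v(\tau)=2-a^TSa+\sum_lb_l^2\,\frac{\tau\lambda_l}{\tau+\lambda_l}+O(\theta\eta r)+\nu(\tau),\tag{17}$$
where $\nu(\tau)$ is the centered noise term just described.

*Step 5: Extrapolation.* By Lemma 1 and (17), the error of the estimator is
$$O(\eta r/K^2)+44^K\,O_P(\theta\eta r+n^{-1/2}).$$
Our choice of $K$ gives $K\asymp\log x$ and $44^K\lesssim x^{0.13\gamma}$. Also $\theta\le x^{-2\gamma/3}$ and $n^{-1/2}=\eta r/x$. The second term is therefore $O_P(\eta r/\log^2x)$.

For the maximum norm, replace $n^{-1/2}$ by $\sqrt{\log p/n}$, which is at most $\eta r/\sqrt x$ when $x\ge\log p$. A union bound over pairs and nodes $\tau_l$ finishes the proof. ∎

### 5.4. Proof of Theorem 4

By symmetry it suffices to treat $s_{12}$ and $s_{11}$. Let $J=\{3,\dots,p\}$, $q=p-2$ and $\bar r=\sqrt{q/n}$.

*Step 1: Constructing the parameter set.* Let $W=(w_1,\dots,w_K)$ be a $q\times K$ matrix with $\|W\|<1$. Let $c\in\mathbb R^K$ and $\sigma\ge1$. With independent noise terms, generate
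$$X_J\sim N(0,(I-WW^T)^{-1}),\qquad H=W^TX_J+N(0,I_K),\qquad y=c^TH+N(0,\sigma^2).$$
Take an independent $y'\sim N(0,1)$, and put $X_1=(y+y')/\sqrt2$ and $X_2=(y-y')/\sqrt2$.

In the coordinates $(y,y',X_J)$, the joint density shows that $S=\operatorname{diag}(\sigma^{-2},1,I)$. It also shows that the range of $L$ is spanned by the columns of the matrix with row blocks $c^T/\sigma^2$, $0$ and $W$. Hence
$$s_{12}=\frac{\sigma^{-2}-1}2,\qquad s_{11}=\frac{\sigma^{-2}+1}2 .$$
Writing $W_l$ for the $l$th row of $W$, the leverages satisfy
$$\eta_1,\eta_2\le c^T(W^TW)^{-1}c,\qquad\eta_l\le W_l(W^TW)^{-1}W_l^T\quad(l\in J).\tag{18}$$

For a small constant $c_1$, put
$$t=\tfrac12x^{-1/(K+1)},\qquad\delta=c_1\eta r\,t/K^2,\qquad t_a=t\sin^2\frac{\pi a}{2K}\quad(1\le a\le K).$$
Let $\ell_a=2(-1)^{a+1}$ for $a<K$, and $\ell_K=(-1)^{K+1}$. Discrete orthogonality of cosines gives $\sum_a\ell_af(t_a)=f(0)$ for every polynomial $f$ of degree less than $K$. Expanding geometric series, we obtain for $|u|\le1$
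$$\Big|1-\sum_a\frac{\ell_a}{1-t_au}\Big|\le4Kt^K,\qquad\Big|\sum_a\frac{\ell_at_a}{1-t_au}\Big|\le4Kt^K .\tag{19}$$
Since $t_a\ge ta^2/K^2$, we also have $\sum_a|\ell_a|/t_a\le4K^2/t$.

Let $g=\max(n,q)$, $\kappa=17\sqrt{nq}$ and $z_a=g+\kappa/t_a$. Put $\mu_a=1$ if $q\le n$, and $\mu_a=\kappa/(t_az_a)$ if $q>n$. The two hypotheses are
$$(c_a^\pm)^2=\delta\mu_a\max(\pm\ell_a,0),\qquad\sigma_+^2=1,\qquad\sigma_-^2=1+\delta .$$
The first has an empty graph and the second has a single edge. Their values of $s_{12}$, and likewise of $s_{11}$, differ by at least $\delta/4$. Both matrices $S$ are admissible when $c_1$ is small.

Let $\mathcal W$ be the set of $W$ such that $\|W\|^2\le\bar r/(1+\bar r)$ and all leverages are at most $\eta$ under both hypotheses. Under both hypotheses, give $W$ the prior density proportional to
$$1_{\mathcal W}(W)\,\det(I-WW^T)^{-n/2}\exp\Big(-\frac12\sum_az_a\|w_a\|^2\Big).$$
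Step 2 shows in particular that $\mathcal W$ has positive measure.

*Step 2: The posterior.* The marginal law of $\mathbf X_J$ is the same under the two hypotheses. Let $G=\mathbf X_J\mathbf X_J^T$, and let $\mathcal E$ be the event that its $\min(n,q)$ largest eigenvalues lie in $[g-\kappa,g+\kappa]$.

For $W\in\mathcal W$ we may write $G=EE^T+E\Psi E^T$, where $E$ is standard Gaussian, $\operatorname{rank}\Psi\le K$ and $\|\Psi\|\le\bar r$. By (F1), with probability at least $0.99$, the nonzero eigenvalues of $EE^T$ lie within $8\sqrt{nq}$ of $g$, and $\|E\Psi E^T\|\le9\sqrt{nq}$. Hence $\mathbb P(\mathcal E)\ge0.99$.

The determinant in the prior cancels the determinant in the likelihood. On $\mathcal E$, the posterior of $W$ given $\mathbf X_J$ is therefore the law of independent vectors
$$w_a\sim N(0,C_a),\qquad C_a=(z_aI-\mathbf X_J^T\mathbf X_J)^{-1},\tag{20}$$
conditioned on $\mathcal W$. We show that $\mathcal W$ has probability at least $0.98$ under (20).

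The matrix $C_a$ has $\min(n,q)$ eigenvalues in $[t_a/(2\kappa),2t_a/\kappa]$, and its other eigenvalues equal $1/z_a$. Put $d_a=\operatorname{tr}C_a$.

If $q\le n$, then $qt_a/(2\kappa)\le d_a\le\bar r/17$.

If $q>n$, then $d_a\ge q/z_a$, and
$$d_a\le\frac q{z_a}+\frac{2nt_a}\kappa\le1-\frac1{1+\bar r/34}+\frac1{17\bar r}\le1-\frac5{4(1+\bar r)} .$$

In both cases, these bounds give
$$\frac{\mu_a}{d_a}\le\frac{2\kappa}{qt_a},\qquad\frac{\|C_a\|_F}{d_a}\lesssim\frac1{\sqrt q},\qquad\frac{\|C_a\|}{d_a}\lesssim\frac1{\sqrt{n_*p}} .\tag{21}$$

Let $D=\operatorname{diag}(d_a)$. We have $\operatorname{Var}(w_a^Tw_b)\le2\|C_a\|_F\|C_b\|_F$. By Markov's inequality, with probability at least $0.99$,
$$\|D^{-1/2}W^TWD^{-1/2}-I\|\le CK/\sqrt q\le\frac1{4(1+\bar r)},$$
where we used $K\le c_0\sqrt{n_*}$. On this event, $\|W\|^2\le\bar r/(1+\bar r)$ and $W^TW\succeq D/2$.

By (18) and (21), on the same event,
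$$\eta_1,\eta_2\le2\delta\sum_a\frac{|\ell_a|\mu_a}{d_a}\lesssim\frac{\delta K^2}{rt}=c_1\eta .$$
By Gaussian tail bounds, with a further exceptional probability of at most $0.01$,
$$\max_{l\in J}\eta_l\le2\max_l\sum_a\frac{W_{la}^2}{d_a}\lesssim\frac{K\log p}{\sqrt{n_*p}}\le\frac{c_0}{\sqrt p}\le c_0\eta .$$
For small $c_0$ and $c_1$, this proves the claim.

*Step 3: Bounding the total variation distance.* Fix $\mathbf X_J\in\mathcal E$. Under the unconditioned law (20), the vector of observations of $y$ is centered Gaussian with covariance
$$(\sigma^2+\|c\|^2)I+\sum_ac_a^2\,\mathbf X_JC_a\mathbf X_J^T=\sigma^2I+\sum_ac_a^2z_a(z_aI-G)^{-1}.$$
Under both hypotheses this matrix is at least $I$. The difference between the two is
$$\delta\Big\{I-\sum_a\ell_a\mu_az_a(z_aI-G)^{-1}\Big\}.$$

If $q>n$, an eigenvalue $g+\kappa u$ of $G$ contributes $\delta\{1-\sum_a\ell_a/(1-t_au)\}$.

If $q\le n$, a zero eigenvalue contributes nothing, because $\sum_a\ell_a=1$. Each of the other $q$ eigenvalues $g+\kappa u$ contributes
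$$-\delta\,\frac{g+\kappa u}\kappa\sum_a\frac{\ell_at_a}{1-t_au},\qquad\text{where }\frac{g+\kappa u}\kappa\le2\sqrt{n/q}.$$

By (19), in either case the difference has Frobenius norm at most
$$8\delta\sqrt n\,Kt^K\le8c_1x\,t^{K+1}\le8c_1 .$$
The Gaussian Kullback–Leibler formula and Pinsker's inequality show that the two Gaussian laws are within $0.05$ in total variation when $c_1$ is small.

Conditioning on $\mathcal W$ changes each law by at most $0.02$, and $\mathcal E$ fails with probability at most $0.01$. The two mixtures are therefore within $0.1$ in total variation. Since
$$\delta=\frac{c_1\,x^{K/(K+1)}}{2K^2\sqrt n},$$
Le Cam's lemma gives both assertions. ∎
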